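\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}

\title{Break-Even and First Best: Optimal Recommendations with Noisy Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper characterizes how a platform should recommend a new product to short-lived consumers whose trials are its source of information.
Optimal policies were known when a single trial reveals quality and when quality is binary.
We allow any integrable prior and any feedback process, with geometric discounting or a finite horizon.
An optimal policy leaves consumers exactly zero expected surplus until a finite, deterministic date and is first best afterward.
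Under geometric discounting, incentives postpone learning without changing its extent, and self-financed prices and subsidies have no value.
We also find the exact rate at which exploration can grow from a small informational advantage.
It is the reciprocal of the discount factor at which the product's Gittins index equals the outside option.
A version of this rate formula holds for any number of correlated products.
\end{abstract}

\section{Introduction}

Platforms learn about products from the people they advise.
A navigation service finds out whether a road is clear by sending a driver along it, and a review site learns about a restaurant only when somebody eats there.
Each user cares about his own experience, so he follows a recommendation only if it is good for him on average.
The platform must therefore pay for its experiments with the good advice that it is already able to give.

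\citet{kmp} found the optimal policy when one trial reveals the quality of a product.
In most applications, however, quality takes many values and a trial is only a noisy signal of it.
The standard examples are a beta prior with binary ratings and a normal prior with normal noise.
For such environments the literature offers policies with low regret, but to our knowledge the optimal policy has not been characterized, even for a single new product.
This paper solves the single-product problem.

Noise creates two difficulties.
First, an experiment may need many trials before it pays off, so a recommendation today draws on the incentive constraints of many later consumers.
The platform may want to suspend an experiment and resume it, and it is unclear which constraints bind.
Second, histories have no natural order.
One history may be more promising while another is cheaper or quicker to resolve, so there is no cutoff rule to guess and verify.

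Theorem~\ref{thm:main} shows that an optimal policy nevertheless has only two phases.
In the \emph{break-even phase}, every consumer gets zero expected surplus.
This phase ends at a finite, deterministic date.
From then on the platform acts as if it could dictate choices, and surplus is positive and nondecreasing.
The whole policy solves an ordinary one-armed bandit problem with extra, declining weights on the dates of the first phase.
These weights solve a finite-dimensional convex program.

The proof does not compare histories.
We first let the platform save one consumer's surplus and spend it on later consumers.
We then show that it never needs to save.
If it has savings on the day before it starts a run of trials, it can replace the starting date by a lottery over the day before and the day after.
The returns from the run are at least as convex in the starting date as its cost.
The lottery therefore uses the savings without lowering welfare or tightening any later constraint.

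We next ask how long the break-even phase lasts.
Suppose that the platform starts with private information only with a small probability $\varepsilon$.
Let $\beta$ be the discount factor at which a single long-lived consumer would be indifferent about trying the product.
Theorem~\ref{thm:speed} shows that the phase lasts $\log\varepsilon/\log\beta+O(1)$ periods.
At discount factor $\delta$, welfare is of exact order $\varepsilon^{\log\delta/\log\beta}$.
Theorem~\ref{thm:many} extends the exponent to many products.

\subsection{Related Literature}

Three papers solve special versions of the problem.
In \citet{kmp}, rewards are deterministic and the optimal policy is a threshold rule; for stochastic rewards they give an approximately optimal policy.
\citet{ch} study binary quality and conclusive news in continuous time.
\citet{lyu} is closest to this paper.
He allows general signals about a binary quality and uses Lagrangian duality to derive time-dependent belief thresholds.
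An initial phase of binding constraints appears in these models, where histories are ranked by a single number.
Our contribution is to establish this structure, and to characterize the optimum, when no such ranking exists.

Other work treats several unknown products.
\citet{cm} obtain optimal exploration for a class of deterministic rewards.
\citet{pbs} formulate the beta--Bernoulli problem as a constrained Markov decision process and develop a heuristic.
\citet{mss} and \citet{ss} bound regret and sample complexity, and the latter use schemes in which the probability of exploration grows geometrically.
Theorems~\ref{thm:speed} and~\ref{thm:many} identify the best possible growth rate when the default action is uninformative.

We use two ideas from other settings.
The first is to spread a date over two neighboring dates when a constraint is slack, and to sign the effect by comparing curvatures.
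\citet[Lemma~A.1]{cl} use this perturbation for the stopping time of a long-lived agent.
We apply it to the start of a random run of trials.
The second is that reinvestment without borrowing produces growth at the internal rate of return \citep{dorfman,cantor}, which is unique when projects can be truncated \citep{al}.

\bigskip
Section~\ref{sec:model} presents the model and the first best.
Section~\ref{sec:main} derives the optimal policy, and Section~\ref{sec:speed} its speed.
Section~\ref{sec:money} adds money and outside news.
Section~\ref{sec:con} concludes.
Proofs are in the Appendix.

\section{Model}
\label{sec:model}

\subsection{The Recommendation Problem}

One consumer arrives at each date $t=0,1,\dots$ and either tries a product or takes an outside option.
His expected gain from trying, given the state of the world, is an integrable random variable $\theta$.
We write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$.

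The platform's information after $k$ trials is a $\sigma$-field $\F_k$, where $\F_0\subseteq\F_1\subseteq\cdots$.
It is generated by an initial private signal, the feedback from the first $k$ trials, and a uniform random variable that is independent of $\theta$ and of all signals.
The joint distribution of $\theta$ and the signals is arbitrary.
The substantive restriction is that the platform learns only from trials, and that what it learns does not depend on their dates.
Let $M_k=\E[\theta\mid\F_k]$.

The platform commits to a policy.
Each consumer knows the policy and the date, and sees only the message sent to him.
By the revelation principle, we take this message to be a recommendation $a_t\in\{0,1\}$.
Let $N_t=\sum_{u<t}a_u$ count the trials before date $t$.
Formally, a \emph{policy} is a sequence of $(\F_k)$-stopping times with $N_0=0$ and $N_{t+1}-N_t\in\{0,1\}$.
Equivalently, it is an increasing sequence of trial dates $D_1,D_2,\dots$, distinct when finite, such that $D_{k+1}$ is $\F_k$-measurable.
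The two descriptions are linked by $\{N_t>k\}=\{D_{k+1}<t\}$.

The \emph{surplus} of consumer $t$ is
\[
s_t=\E[a_t\theta]=\E[a_tM_{N_t}],
\]
and \emph{welfare} is $\sum_t\gamma_ts_t$.
The weights are nonnegative, nonincreasing and summable, with $\gamma_0>0$.
They are also log-concave:
\begin{equation}
\label{eq:logconcave}
\gamma_{t+1}\gamma_u\geq\gamma_t\gamma_{u+1}\qquad\text{for all }u\geq t.
\end{equation}
This covers geometric discounting and finite horizons, with or without discounting.
The horizon is $H=\inf\{t:\gamma_t=0\}\leq\infty$.

Consumer $t$ obeys both recommendations if $\E[a_t\theta]\geq0$ and $\E[(1-a_t)\theta]\leq0$.
A policy is \emph{obedient} if these inequalities hold for all $t<H$.

\begin{assumption}
\label{as:main}
$\E\theta\leq0<\E M_0^+$.
\end{assumption}

The first inequality makes incentives relevant, since otherwise the first best is attainable (Section~\ref{sec:money}).
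The second says that the platform sometimes has good news at the outset.
Under Assumption~\ref{as:main}, obedience reduces to $s_t\geq0$, and the platform solves
\begin{equation}
\label{eq:problem}
W=\max\ \sum_t\gamma_ts_t\qquad\text{subject to}\qquad s_t\geq0\quad\text{for all }t<H.
\end{equation}
The deterministic model of \citet{kmp} is the case in which $\theta=R_2-R_1$, the initial signal is $R_1$, and one trial reveals $R_2$.

\subsection{Benchmark: The First Best}

A policy is \emph{first best from date $T$} if no policy that agrees with it before $T$, obedient or not, has higher welfare.
Without obedience, the problem is a one-armed bandit \citep{gittins,bf}.
For a discount factor $b\in[0,1)$, define the value of trying at least once more:
\[
Q_k(b)=\operatorname*{ess\,sup}_{\sigma\geq k+1}\ \E\Big[\theta\sum_{j=0}^{\sigma-k-1}b^j\ \Big|\ \F_k\Big],
\]
where $\sigma$ ranges over possibly infinite stopping times.
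This is positive exactly when the product's Gittins index exceeds the outside option.
It satisfies the optimal stopping recursion \citep{crs} and two immediate bounds:
\begin{equation}
\label{eq:Q}
Q_k=M_k+b\,\E[Q_{k+1}^+\mid\F_k],\qquad M_k\leq Q_k\leq\frac{\E[\theta^+\mid\F_k]}{1-b}.
\end{equation}
We record the classical solution in the form that we need.

\begin{proposition}
\label{prop:fb}
Let $\gamma_t=\delta^t$ with $\delta\in(0,1)$, and let $Q_k=Q_k(\delta)$.
First-best welfare is $W^{FB}=\E Q_0^+$.
A policy is first best from date $T$ if and only if, almost surely at each $t\geq T$, it recommends the product when $Q_{N_t}>0$ and does not when $Q_{N_t}<0$.
\end{proposition}

This rule recommends the product at histories with $M_k<0<Q_k$, so it need not be obedient.

\section{Optimal Recommendations}
\label{sec:main}

We state the characterization first and then explain the two steps behind it.

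\subsection{The Optimal Policy}

\begin{theorem}
\label{thm:main}
Under Assumption~\ref{as:main}, there exist an optimal policy, a finite date $T<H$, and numbers $m_0\geq m_1\geq\cdots$ with $m_t=1$ for $t\geq T$, such that:
\begin{enumerate}
\item[(i)] $s_t=0$ for $t<T$, and $s_t$ is positive and nondecreasing for $T\leq t<H$;
\item[(ii)] the policy is first best from date $T$;
\item[(iii)] the policy maximizes $\sum_t\gamma_tm_ts_t$ over all policies, obedient or not.
\end{enumerate}
Every optimal policy satisfies (ii) and (iii) with the same $T$ and $m$.
Conversely, an obedient policy is optimal if, for some $T$ and $m$ of this form, it satisfies (iii) and has $s_t=0$ for $t<T$.
\end{theorem}

The theorem reduces \eqref{eq:problem} to an unconstrained bandit problem with weights $w_t=\gamma_tm_t$.
Let $V_{t,k}$ be its value at date $t$ after $k$ trials.
Starting from the first-best values at date $T$, it is given by
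\[
V_{t,k}=\max\big\{V_{t+1,k},\ w_tM_k+\E[V_{t+1,k+1}\mid\F_k]\big\}.
\]
The platform recommends the product when the second term is larger.
Before $T$, it breaks ties so that consumers break even.

The weights are found by convex minimization.
Let $V(m)$ be the unconstrained maximum of $\sum_t\gamma_tm_ts_t$.
This function is convex.
It is at least $W$ whenever $m\geq1$, and it equals $W$ at the weights in the theorem.
Hence
\[
W=\min\{V(m):\ m\text{ is nonincreasing and eventually equal to }1\}.
\]
The next result bounds the number of unknowns and describes what is eventually learned.

\begin{proposition}
\label{prop:delay}
Let $\gamma_t=\delta^t$ and suppose Assumption~\ref{as:main} holds.
\begin{enumerate}
\item[(i)] The date $T$ in Theorem~\ref{thm:main} satisfies
\[
\delta^TW^{FB}\leq W\leq\delta^T\frac{\E\theta^+}{1-\delta},\qquad T\leq\frac{\log(\E\theta^+/\E M_0^+)}{\log(1/\delta)}.
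\]
\item[(ii)] Under every optimal policy, the total number of trials satisfies, almost surely,
\[
\inf\{k:Q_k(\delta)\leq0\}\ \leq\ N_\infty\ \leq\ \inf\{k:Q_k(\delta)<0\}.
\]
\end{enumerate}
\end{proposition}

Apart from ties, the platform carries out exactly the trials of the first best on every sample path.
Incentives affect only their dates.

\begin{remark}
In the break-even phase, priority need not follow the posterior mean or the Gittins index.
Suppose that $\gamma_t=\delta^t$ and that one trial reveals $\theta$.
Take an initial signal with $M_0<0$ and upside $h=\E[\theta^+\mid\F_0]>0$.
A first trial at date $t$ contributes $h\sum_{u>t}w_u-|M_0|w_t$ to the objective in (iii).
Since $w$ is strictly decreasing, signals with a strictly smaller ratio $|M_0|/h$ are tried weakly earlier.
Rescaling $\theta$ given the signal leaves this ratio unchanged, but it rescales both the mean and the index.
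\end{remark}

\subsection{The Relaxation: Saving Surplus}

Define the platform's \emph{balance} at date $t$ by
\[
B_t=\sum_{u\leq t}\gamma_us_u.
\]
The \emph{relaxed problem} maximizes welfare subject to $B_t\geq0$ for all $t$.
It allows the platform to save surplus but not to borrow it.

The advantage of the relaxation is that moving surplus to an earlier date is always feasible.
Say that a policy \emph{withholds} at date $t$ if $a_t=0$ and $M_{N_t}>0$ with positive probability.

\begin{lemma}
\label{lem:withhold}
If a policy withholds at some date $t<H$, then another policy has strictly higher welfare and a weakly higher balance at every date.
\end{lemma}

Consider a policy that never withholds.
Surplus changes only on histories where the recommendation changes:
\[
s_{t+1}-s_t=\E[\theta;\,a_t=0,\,a_{t+1}=1]-\E[\theta;\,a_t=1,\,a_{t+1}=0].
\]
Both expectations are nonpositive, since the posterior mean is nonpositive whenever the product is not recommended.
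Define the \emph{start-up cost} $d_t=-\E[\theta;\,a_t=0,\,a_{t+1}=1]\geq0$.
Then
\begin{equation}
\label{eq:increment}
s_{t+1}\geq s_t-d_t.
\end{equation}
Thus surplus can fall only when the platform starts or resumes a run of trials.

\subsection{The Spread: Why Saving Is Unnecessary}

The next lemma shows that the platform need not carry a positive balance into such a date.

\begin{lemma}
\label{lem:spread}
Suppose that a policy never withholds, and that $B_t>0$ and $d_t>0$ at a date with $t+1<H$.
Then another policy has weakly higher welfare and balances $B'$ such that
\[
B'_u=B_u\ \text{ for }u<t,\qquad 0\leq B'_t<B_t,\qquad B'_u\geq B_u\ \text{ for }u>t.
\]
\end{lemma}

Simply starting the run earlier does not prove this.
An earlier start raises the present value of the losses, and it may take many periods to recover them.
In the meantime, another constraint may be violated.
We therefore start the run one period earlier with some probability and one period later with another.

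To see why this works, let $\Gamma(t)=\sum_{u\geq t}\gamma_u$.
Starting the run lowers the flow of surplus by $d_t$.
After $k$ trials, the run is suspended on some unfavorable histories, which raises the flow by an amount $g_k\geq0$.
Started at date $u$, the run is worth
\[
-d_t\,\Gamma(u)+\sum_{k\geq1}g_k\,\Gamma(u+k).
\]
The discrete Arrow--Pratt coefficient of $\Gamma$ is $1-\gamma_{u+1}/\gamma_u$, which is nondecreasing by \eqref{eq:logconcave}.
So each return $\Gamma(u+k)$ is a convex transformation of the cost $\Gamma(u)$.
A lottery over $u$ that preserves the expected cost weakly raises every expected return.
The proof shows that the same holds for each later balance.

Theorem~\ref{thm:main} now follows by choosing a solution of the relaxed problem that saves as little as possible.
Its balance is zero until some date $T$.
Once the balance is positive, Lemma~\ref{lem:spread} excludes start-up costs, so surplus cannot fall and the balance stays positive.
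This solution is therefore obedient, and no constraint binds from $T$ on.

\section{The Speed of Exploration}
\label{sec:speed}

In this section $\gamma_t=\delta^t$, and the platform's initial advantage is small.
With probability $\varepsilon$, independently of everything else, it privately learns $\theta$ at the outset.
Otherwise it has no initial signal.
We write $W(\varepsilon)$ for optimal welfare.

\subsection{One Product}

Let $Q(b)$ denote $Q_0(b)$ for a platform with no initial signal.
We assume $\E\theta<0<Q(\delta)$: an uninformed planner would try the product, but a consumer would not.
Let $T(\varepsilon)$ be the date in Theorem~\ref{thm:main}.

\begin{theorem}
\label{thm:speed}
The equation $Q(\beta)=0$ has a unique solution in $(0,1)$, and $\beta<\delta$.
There are constants $0<c<C$ such that, for all small $\varepsilon$,
\[
c\,\varepsilon^{\log\delta/\log\beta}\leq W(\varepsilon)\leq C\,\varepsilon^{\log\delta/\log\beta},
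\qquad
\Big|T(\varepsilon)-\frac{\log\varepsilon}{\log\beta}\Big|\leq C.
\]
\end{theorem}

The number $1/\beta$ is the highest gross rate of return that an experiment can earn.
The platform attains this growth rate by randomizing the date at which it begins testing, with probabilities proportional to $\beta^{-t}$.
Older experiments then pay for younger ones.
No obedient policy grows faster, because at discount factor $\beta$ an uninformed platform cannot generate positive value.

The rate does not depend on $\delta$, and it can be read from a table of Gittins indices.
If one trial reveals $\theta$, then $Q(b)=\E\theta+b\,\E\theta^+/(1-b)$, so $1/\beta=1+\E\theta^+/|\E\theta|$.

\subsection{Many Products}

Now let there be products $1,\dots,K$ with integrable gains $\theta_1,\dots,\theta_K$, which may be correlated.
Action $0$ is the outside option, with $\theta_0=0$, and it yields no information.
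A trial of product $i$ yields a signal in a finite set.
Its distribution depends on $i$ and the state of the world, and signals are independent given the state.
We assume that $\E\theta_i<0$ for all $i\geq1$, and that each action is the unique best one with positive probability.
Welfare is $\sum_t\delta^t\,\E\theta_{a_t}$, and obedience requires
\[
o_t^{ij}\equiv\E[\theta_i-\theta_j;\,a_t=i]\geq0\qquad\text{for all }t\text{ and all }i\neq j.
\]

A \emph{test plan} is a policy of the uninformed platform that tries some product at date $0$.
Call a discount factor $b\in[0,1)$ \emph{viable} if some test plan satisfies
\begin{equation}
\label{eq:viable}
\sum_tb^to_t^{ij}\geq0\qquad\text{for all }i\geq1\text{ and }j\neq i.
\end{equation}
With one product, $b$ is viable exactly when $Q(b)\geq0$.

\begin{theorem}
\label{thm:many}
Suppose that some $b<\delta$ is viable.
Then there is a least viable discount factor $\beta>0$, and
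\[
\lim_{\varepsilon\to0}\frac{\log W(\varepsilon)}{\log\varepsilon}=\frac{\log\delta}{\log\beta}.
\]
\end{theorem}

For the growth rate, the infinite sequence of obedience constraints can thus be replaced by the $K^2$ discounted sums in \eqref{eq:viable}.

\section{The Value of Money and Outside News}
\label{sec:money}

We return to one product.
Suppose that $\gamma_t=\delta^t$ and that the platform can charge or pay consumers.
Let $p_t$ be the expected net payment of consumer $t$.
He can always take the outside option for free, so $s_t\geq p_t$.
Call a mechanism \emph{self-financed} if $\sum_{u\leq t}\delta^up_u\geq0$ for every $t$.

\begin{proposition}
\label{prop:money}
Under Assumption~\ref{as:main}, no self-financed mechanism generates total surplus above $W$.
\end{proposition}

Funds from outside can help, since they let consumers accept an expected loss from the product.
They do not change the form of the solution.

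\begin{proposition}
\label{prop:floor}
Replace the constraints in \eqref{eq:problem} by $s_t\geq z_t$, and replace Assumption~\ref{as:main} by $\E M_0^+>z_0\geq z_1\geq\cdots$.
Then Theorem~\ref{thm:main} holds with (i) changed as follows: $s_t=z_t$ for $t<T$, while for $T\leq t<H$ the surplus $s_t$ is nondecreasing and exceeds $z_t$.
The optimal policy can be chosen so that it never withholds.
\end{proposition}

This proposition has two further uses.
First, suppose that at the start of each period the platform privately learns $\theta$ with probability $\rho\in(0,1)$, independently of everything else.
It is still without such news at date $t$ with probability $q_t=(1-\rho)^{t+1}$.
After the news, it is best to recommend the product exactly when $\theta>0$.
If $s_t$ denotes surplus conditional on no news, total surplus at date $t$ is $q_ts_t+(1-q_t)\E\theta^+$.
When $\E\theta\leq0<\E\theta^+$, Proposition~\ref{prop:floor} therefore applies with weights $\gamma_tq_t$ and floors $z_t=-(1/q_t-1)\E\theta^+$.

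Second, take $z_t=-\E|\theta|-1$, so that the constraints never bind.
Then $T=0$, and we obtain a first-best policy with $\E\theta\leq s_0\leq s_1\leq\cdots$ up to the horizon.
If $\E\theta\geq0$, this policy is obedient.

\section{Conclusion}
\label{sec:con}

This paper characterizes optimal recommendations for one new product under an arbitrary prior and arbitrary feedback.
Consumers break even until a fixed date, and the platform is first best afterward.

There are two main results.
The first is that the sequence of obedience constraints is, at the optimum, no more restrictive than a ban on borrowing.
This gives the two phases and the reduction to a reweighted bandit problem.
The second is that exploration grows at the internal rate of return of the best experiment.

Two limits should be noted.
Lemma~\ref{lem:spread} needs beliefs to stay fixed while the product is not tried.
Theorem~\ref{thm:main} therefore does not cover an outside option that itself generates noisy feedback, or background news that arrives faster in some states, as in \citet{ch}.
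With several products, we have determined the growth rate but not the optimal policy.

\appendix
\part*{Appendix}
\section{Proofs}

We use the following fact throughout.
If an event $A$ is determined by $a_0,\dots,a_u$, then $A\cap\{N_u=k\}$ is determined by $D_1,\dots,D_{k+1}$ and so belongs to $\F_k$.
Hence $\E[\theta;A]=\E[M_{N_u};A]$.

\subsection{Proof of Proposition \ref{prop:fb}}

For any policy, define the loss at date $t$ by
\[
L_t=a_tQ_{N_t}^-+(1-a_t)(1-\delta)Q_{N_t}^+\geq0.
\]
Considering $a_t=1$ and $a_t=0$ separately, \eqref{eq:Q} gives $s_t+\delta\,\E Q^+_{N_{t+1}}=\E Q^+_{N_t}-\E L_t$.
Therefore
\begin{equation}
\label{eq:loss}
\sum_{t<n}\delta^ts_t=\E Q_0^+-\sum_{t<n}\delta^t\,\E L_t-\delta^n\,\E Q^+_{N_n}.
\end{equation}
The last term vanishes as $n\to\infty$, by the upper bound in \eqref{eq:Q}.
So welfare equals $\E Q_0^+-\sum_t\delta^t\E L_t$.
Whatever happens before $T$, the stated rule makes all losses from $T$ on zero, and no other rule does.
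\qed

\subsection{A Compactness Lemma}

\begin{lemma}
\label{lem:compact}
The set $\mathcal S$ of surplus sequences of all policies is convex and compact in the product topology.
Welfare and each balance are continuous on $\mathcal S$.
\end{lemma}

\begin{proof}
Let $\mathcal G_k$ be generated by the initial signal and the feedback from $k$ trials.
Given a policy, let $x_{t,k}$ be the probability of $\{N_t=k,\,a_t=1\}$ conditional on $\theta$ and all signals.
The randomization is independent of these, so $x_{t,k}$ is $\mathcal G_k$-measurable.
With $x_{t,-1}=0$, we have
\begin{equation}
\label{eq:flow}
0\leq x_{t,k}\leq y_{t,k}\equiv\mathbf 1\{k=0\}+\sum_{u<t}(x_{u,k-1}-x_{u,k}),
\qquad
s_t=\sum_{k\leq t}\E[\theta x_{t,k}].
\end{equation}
Conversely, take any $\mathcal G_k$-measurable variables $x_{t,k}\in[0,1]$ that satisfy these inequalities.
By induction on $t$, they are generated by the policy that recommends the product with probability $x_{t,k}/y_{t,k}$ at date $t$ after $k$ trials, where $0/0=0$.

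The set of such families is convex.
It is also closed in a product of weak-$*$ compact unit balls of $L^\infty$, so it is compact.
Each $s_t$ is linear and continuous in $x$ because $\theta$ is integrable.
Finally, welfare is continuous because $|s_t|\leq\E|\theta|$ and $\gamma$ is summable.
\end{proof}

\subsection{Proof of Lemma \ref{lem:withhold}}

Choose $k$ such that $A=\{N_t=k,\,a_t=0,\,M_k>0\}\in\F_k$ has positive probability.
Let $\sigma=\inf\{j\geq k:M_j\leq0\}$.
On $A$ and for $u\geq t$, set
\[
N'_u=\max\big\{N_u,\ \min\{k+u-t,\sigma\}\big\}.
\]
Otherwise set $N'_u=N_u$.
Each $N'_u$ is a stopping time, and the increments lie in $\{0,1\}$.
So $N'$ is a policy.

Let $S_u=\sum_{v<u}s_v$.
Since $\{N_u>j\}\in\F_j$, we have $S_u=\E[\theta N_u]=\E\sum_{j<N_u}M_j$.
Thus
\[
S'_u-S_u=\E\sum_{j=N_u}^{N'_u-1}M_j.
\]
Every index in this sum satisfies $k\leq j<\sigma$, so every term is positive and $S'_u\geq S_u$.

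The inequality is strict for every $u>t$.
Indeed, $\E[M_{\min\{\sigma,n\}};A]=\E[M_k;A]>0$ for each $n\geq k$.
Hence $A\cap\{\sigma>n\}$ has positive probability.
Take $n=k+u-t$.
On this event $N'_u=n$, whereas $N_u\leq n-1$ because $a_t=0$.

Summation by parts gives
\[
B'_u-B_u=\sum_{v<u}(\gamma_v-\gamma_{v+1})(S'_{v+1}-S_{v+1})+\gamma_u(S'_{u+1}-S_{u+1})\geq0.
\]
Since $\gamma_t>0$ and $\gamma_v\to0$, some $v\geq t$ has $\gamma_v>\gamma_{v+1}$.
Letting $u\to\infty$ shows that welfare strictly rises.
\qed

\subsection{Proof of Lemma \ref{lem:spread}}

\subsubsection*{Step 1: Shifting the run}

Let $R=\{a_t=0,\,a_{t+1}=1\}$.
On $R$, let $\ell\in\{1,2,\dots,\infty\}$ be the length of the run that starts at $t+1$.
That is, there are trials at $t+1,\dots,t+\ell$ and none at $t+\ell+1$.
For finite $k\geq1$, define
\[
g_k=-\E[\theta;\,R,\,\ell=k].
\]
On this event $a_{t+k+1}=0$.
The policy never withholds, so $g_k\geq0$.

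The \emph{early} policy holds every trial of this run one period earlier.
The \emph{late} policy holds every trial of the run one period later.
Both leave all other trial dates unchanged.
Since dates $t$ and $t+\ell+1$ were free, the trials keep their order and their dates remain distinct.
Whether trial $j+1$ belongs to the run is determined by $D_1,\dots,D_{j+1}$.
Its new date is therefore $\F_j$-measurable, and both modifications are policies.

On $R$, the early policy adds a recommendation at $t$ and removes the one at $t+\ell$.
The late policy removes the one at $t+1$ and adds one at $t+\ell+1$.
When $\ell=\infty$, the second change is absent in each case.
The changes in surplus are therefore
\[
\begin{array}{lll}
\text{early:}&-d_t\ \text{ at }t,&+g_k\ \text{ at }t+k\quad(k\geq1),\\[2pt]
\text{late:}&+d_t\ \text{ at }t+1,\qquad&-g_k\ \text{ at }t+k+1\quad(k\geq1).
\end{array}
\]

\subsubsection*{Step 2: Choosing the lottery}

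For small $\eta>0$, use the early policy with probability $\eta\gamma_{t+1}$, the late policy with probability $\eta\gamma_t$, and the original policy otherwise.
Balances before $t$ are unchanged.
The balance at $t$ falls by $\eta\gamma_t\gamma_{t+1}d_t>0$, and it remains nonnegative for small $\eta$.
For $u>t$, the two terms in $d_t$ cancel, which leaves
\[
B'_u-B_u=\eta\sum_{k\geq1}g_k\Big[\gamma_{t+1}\gamma_{t+k}\mathbf 1\{t+k\leq u\}-\gamma_t\gamma_{t+k+1}\mathbf 1\{t+k+1\leq u\}\Big].
\]
Each bracket is nonnegative by \eqref{eq:logconcave}.
Letting $u\to\infty$ shows that welfare does not fall.
\qed

\subsection{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:floor}}

We prove Proposition~\ref{prop:floor} in four steps.
Theorem~\ref{thm:main} is the case $z=0$.
Redefine the balance as $B_t=\sum_{u\leq t}\gamma_u(s_u-z_u)$.
This adds a constant to each balance, so Lemmas~\ref{lem:withhold}--\ref{lem:compact} hold with the same proofs.
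The \emph{baseline} policy $a_t=\mathbf 1\{M_0>0\}$ has $s_t=\E M_0^+>z_t$ at every date.
All its balances are therefore strictly positive.

\subsubsection*{Step 1: Selecting a solution of the relaxed problem}

By Lemma~\ref{lem:compact}, the optimal surplus sequences of the relaxed problem form a nonempty compact set.
Among them, keep those that minimize $B_0$.
Among these, keep those that minimize $B_1$, and so on.
The resulting nested compact sets have a common point.
Fix a policy that generates it.

By Lemma~\ref{lem:withhold}, this policy does not withhold before $H$.
From $H$ on, let it recommend the product exactly when the posterior mean is positive.
This affects neither welfare nor any balance, and the policy now never withholds.

If $B_t>0$ and $t+1<H$, then $d_t=0$.
Otherwise Lemma~\ref{lem:spread} would give another solution of the relaxed problem with the same earlier balances and a smaller $B_t$.
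By \eqref{eq:increment},
\begin{equation}
\label{eq:key}
B_t>0\ \text{ and }\ t+1<H\quad\Longrightarrow\quad s_{t+1}\geq s_t.
\end{equation}

\subsubsection*{Step 2: The two phases}

If all balances were zero, then $s_t=z_t$ for all $t<H$, and the baseline policy would be strictly better.
So there is a first date $T$ with $B_T>0$, and $T<H$.
It follows that $s_t=z_t$ for $t<T$ and $s_T>z_T$.

Suppose that $B_t>0$, $s_t>z_t$ and $t+1<H$.
Then \eqref{eq:key} gives $s_{t+1}\geq s_t>z_t\geq z_{t+1}$, and hence $B_{t+1}>B_t$.
Induction from $T$ proves (i) and shows that
\begin{equation}
\label{eq:slack}
B_u\geq B_T>0\qquad\text{for all }u\geq T.
\end{equation}
In particular, the policy satisfies $s_t\geq z_t$ for all $t<H$.
It is therefore optimal in the original problem, and the original and relaxed problems have the same value.

\subsubsection*{Step 3: The weights}

The policy remains optimal if we impose only the constraints $B_t\geq0$ for $t<T$.
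Suppose that another policy satisfied these constraints and had higher welfare.
At every date, its balance differs from ours by at most $2\,\E|\theta|\sum_t\gamma_t$.
By \eqref{eq:slack}, a mixture with a small enough weight on that policy would be feasible in the relaxed problem.
It would also be strictly better, a contradiction.

We now have a linear objective on the convex set $\mathcal S$ and finitely many affine constraints, all strictly satisfied by the baseline policy.
By the Lagrange multiplier theorem, there are $\lambda_0,\dots,\lambda_{T-1}\geq0$ such that every solution of this problem maximizes
\[
\sum_t\gamma_ts_t+\sum_{u<T}\lambda_uB_u
\]
over $\mathcal S$.
Up to a constant, this expression is $\sum_t\gamma_tm_ts_t$ with $m_t=1+\sum_{t\leq u<T}\lambda_u$.
The sequence $m$ has the stated form.
Every optimal policy of the original problem solves the problem with finitely many constraints, so it satisfies (iii).

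A change of policy from $T$ on leaves earlier surpluses unchanged, and $m_t=1$ for $t\geq T$.
Thus (iii) implies (ii).

\subsubsection*{Step 4: The converse}

Let a feasible sequence $s$ satisfy (iii) and $s_t=z_t$ for $t<T$, for some $T$ and $m$ of the stated form.
For any feasible $s'$,
\[
\sum_t\gamma_t(s'_t-s_t)=\sum_t\gamma_tm_t(s'_t-s_t)-\sum_{t<T}\gamma_t(m_t-1)(s'_t-z_t)\leq0.
\]
So $s$ is optimal.
\qed

\subsection{Proof of Proposition \ref{prop:delay}}

Let $\underline\sigma=\inf\{k:Q_k\leq0\}$ and $\bar\sigma=\inf\{k:Q_k<0\}$.

For (i), take the policy in Theorem~\ref{thm:main}.
Its surplus is zero before $T$ and at most $\E\theta^+$ afterward, which gives the upper bound on $W$.
The baseline policy gives $W\geq\E M_0^+/(1-\delta)$, and the bound on $T$ follows.

For the lower bound, continue from date $T$ by $N'_{T+i}=N_T+\min\{i,\underline\sigma\}$.
A sum of nonnegative stopping times is a stopping time, so this is a policy.
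By Proposition~\ref{prop:fb}, its welfare is
\[
\delta^T\,\E\Big[\theta\sum_{i<\underline\sigma}\delta^i\Big]=\delta^TW^{FB}.
\]
This is at most $W$, because the optimal policy is first best from $T$.

For (ii), take any optimal policy.
It is first best from $T$.
By Proposition~\ref{prop:fb}, it cannot stop forever at a history with $Q_k>0$.
Hence $N_\infty\geq\underline\sigma$.

Now let $N'_t=\min\{N_t,\bar\sigma\}$.
The two policies agree while $N_t<\bar\sigma$.
When $N_t\geq\bar\sigma$, the new policy has zero loss and $Q^+_{N'_t}=0$.
So \eqref{eq:loss} gives
\[
B'_{n-1}-B_{n-1}=\sum_{t<n}\delta^t\,\E[L_t;\,N_t\geq\bar\sigma]+\delta^n\,\E[Q^+_{N_n};\,N_n\geq\bar\sigma]\geq0.
\]
Thus $N'$ is feasible in the relaxed problem.
If $N_\infty>\bar\sigma$, the loss is strictly positive at the date of trial $\bar\sigma+1$.
If this happened with positive probability, $N'$ would have welfare above $W$.
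That is impossible, since the relaxed problem has value $W$.
\qed

\subsection{Proof of Theorem \ref{thm:speed}}

\subsubsection*{Step 1: The break-even discount factor}

The function $Q$ is continuous, because $|Q(b)-Q(b')|\leq\E|\theta|\sum_j|b^j-b'^j|$.
Since $Q(0)=\E\theta<0<Q(\delta)$, it has a root in $(0,\delta)$.

Let $\beta\in(0,1)$ be any root, and let $\sigma=\inf\{k\geq1:Q_k(\beta)\leq0\}$ for the uninformed platform.
Write $f_k=\E[\theta;\,\sigma>k]$.
At discount factor $\beta$, the policy $N_t=\min\{t,\sigma\}$ is first best by Proposition~\ref{prop:fb}.
Hence
\begin{equation}
\label{eq:breakeven}
\sum_k\beta^kf_k=Q(\beta)^+=0.
\end{equation}
For any $b\in(0,1)$,
\[
(1-b)\sum_kb^kf_k=\E\theta-\E[b^\sigma M_\sigma;\,\sigma<\infty].
\]
Here $M_\sigma\leq Q_\sigma(\beta)\leq0$.
At $b=\beta$, the last expectation equals $\E\theta<0$.
The right-hand side is therefore strictly increasing in $b$.
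So $Q(b)>0$ for all $b>\beta$, and the root is unique.

Let $n=\lfloor\log\varepsilon/\log\beta\rfloor$ and $\kappa=\log\delta/\log\beta$.
Then
\[
\beta<\varepsilon\beta^{-n}\leq1,\qquad \varepsilon^\kappa\leq\delta^n\leq\varepsilon^\kappa/\delta.
\]

\subsubsection*{Step 2: The upper bound}

At discount factor $\beta$, first-best welfare is zero for the uninformed platform and $\E\theta^+/(1-\beta)$ for the informed one.
So every policy satisfies $\sum_t\beta^ts_t\leq\varepsilon\,\E\theta^+/(1-\beta)$.
An obedient policy has $0\leq s_t\leq\E\theta^+$.
Also, $\delta^t\leq\delta^n\beta^{t-n}$ for $t<n$.
Therefore
\[
W(\varepsilon)\leq\delta^n\beta^{-n}\,\frac{\varepsilon\,\E\theta^+}{1-\beta}+\delta^n\frac{\E\theta^+}{1-\delta}
\leq\delta^n\,\E\theta^+\Big(\frac1{1-\beta}+\frac1{1-\delta}\Big).
\]

\subsubsection*{Step 3: The lower bound}

Let $\varepsilon\leq1/2$, and fix $\eta>0$ such that
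\[
\frac{\eta}{1-\beta}\leq\frac12,\qquad \frac{\eta\,\E|\theta|}{1-\beta}\leq\E\theta^+.
\]
The informed platform recommends the product exactly when $\theta>0$.
The uninformed platform draws a starting date.
For each $u\leq n$, the unconditional probability that it is uninformed and starts at $u$ is $\eta\varepsilon\beta^{-u}$.
These probabilities sum to at most $1/2$, and with the remaining probability it never starts.
After starting, it tries the product in consecutive periods until it has made $\sigma$ trials.
From date $n$ on, it abandons this plan and recommends the product exactly when the posterior mean is positive.

Obedience from date $n$ on is immediate.
For $t<n$, equation \eqref{eq:breakeven} gives
\[
s_t=\varepsilon\,\E\theta^++\eta\varepsilon\beta^{-t}\sum_{k\leq t}\beta^kf_k
=\varepsilon\,\E\theta^+-\eta\varepsilon\sum_{k>t}\beta^{k-t}f_k\geq0,
\]
where we used $|f_k|\leq\E|\theta|$.

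Since $f_0<0$, equation \eqref{eq:breakeven} implies that $f_r>0$ for some fixed $r$.
Take $\varepsilon$ small enough that $n\geq r$.
Conditional on any starting date, the recommendation at date $n$ yields nonnegative surplus, and at least as much as continuing the plan would.
Considering the starting date $n-r$ gives
\[
s_n\geq\eta\varepsilon\beta^{r-n}f_r\geq\eta\beta^{r+1}f_r.
\]
Thus $W(\varepsilon)\geq\eta\beta^{r+1}f_r\,\delta^n$.

\subsubsection*{Step 4: The length of the break-even phase}

By Steps~2 and~3, $W(\varepsilon)/\delta^n$ is bounded away from zero and infinity.
The same is true of $W(\varepsilon)/\delta^{T(\varepsilon)}$, by Proposition~\ref{prop:delay}(i) and $W^{FB}\geq Q(\delta)>0$.
Hence $T(\varepsilon)-n$ is bounded.
\qed

\subsection{Proof of Theorem \ref{thm:many}}

Let $L=2\,\E\max_i|\theta_i|$, so that $|o_t^{ij}|\leq L$ for every policy.

\subsubsection*{Step 1: The least viable discount factor}

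Describe a test plan by the probabilities with which it chooses each finite sequence of actions, given the signals along that sequence.
These probabilities form a convex compact subset of a countable product of intervals.
Each $o_t^{ij}$ is a linear function of finitely many of them.
The sums in \eqref{eq:viable} are therefore jointly continuous in the plan and in $b\in[0,\delta]$.
Hence the viable factors in $[0,\delta]$ form a nonempty closed set.
Zero is not viable, because $\sum_{i\geq1}o_0^{i0}\leq\max_{i\geq1}\E\theta_i<0$.
So the least viable factor $\beta$ exists and lies in $(0,\delta)$.

\subsubsection*{Step 2: The lower bound}

Fix a test plan whose terms $o_k^{ij}$ satisfy \eqref{eq:viable} at $\beta$.
Use the construction in Step~3 of the preceding proof, with this plan and a sufficiently small $\eta$.
The informed platform recommends a best action.
From date $n=\lfloor\log\varepsilon/\log\beta\rfloor$ on, the uninformed platform recommends an action with the highest posterior mean.
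The policy is obedient from date $n$ on.

Fix $t<n$.
Each action is uniquely best with positive probability.
So the informed platform contributes at least $\varepsilon h$ to every obedience constraint, for a constant $h>0$.
For $i\geq1$, the uninformed platform contributes
\[
\eta\varepsilon\beta^{-t}\sum_{k\leq t}\beta^ko_k^{ij}
\geq-\eta\varepsilon\sum_{k>t}\beta^{k-t}o_k^{ij}
\geq-\frac{\eta\varepsilon L}{1-\beta}.
\]
For $i=0$, the starting date is independent of the state, so it contributes at least
\[
\Big(1-\varepsilon-\frac{\eta}{1-\beta}\Big)|\E\theta_j|-\frac{\eta L}{1-\beta}.
\]
For a small $\eta$ that does not depend on $\varepsilon\leq1/2$, all constraints hold.

The plan's surplus $f_k=\sum_{i\geq1}o_k^{i0}$ satisfies $f_0<0\leq\sum_k\beta^kf_k$.
So $f_r>0$ for some $r$.
Obedience makes surplus nonnegative at every date.
As before, for small $\varepsilon$,
\[
W(\varepsilon)\geq\eta\beta^{r+1}f_r\,\delta^n\geq\eta\beta^{r+1}f_r\,\varepsilon^{\log\delta/\log\beta}.
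\]

\subsubsection*{Step 3: The upper bound}

Fix $b\in(0,\beta)$.
As the test plan varies, the vector of sums in \eqref{eq:viable} ranges over a convex compact set that does not meet the nonnegative orthant.
By strict separation, there are $\lambda^{ij}\geq0$ such that every test plan satisfies
\[
\sum_{i\geq1,\,j\neq i}\lambda^{ij}\sum_tb^to_t^{ij}\leq-1.
\]

Take any obedient policy.
Let $D$ be the date of the first trial conditional on the platform being uninformed, with $b^\infty=0$.
This date is independent of the state.
Conditional on $D=u$, the continuation from $u$ is a test plan.
Adding the obedience constraints with weights $\lambda^{ij}b^t$ gives
\[
0\leq-(1-\varepsilon)\,\E b^D+\frac{\varepsilon L}{1-b}\sum_{i,j}\lambda^{ij}.
\]
So $\E b^D\leq C_b\,\varepsilon$ for $\varepsilon\leq1/2$, where $C_b$ does not depend on $\varepsilon$ or the policy.

Let $\kappa_b=\log\delta/\log b\in(0,1)$.
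Jensen's inequality gives $\E\delta^D=\E(b^D)^{\kappa_b}\leq(C_b\varepsilon)^{\kappa_b}$.
The uninformed platform generates no surplus before $D$, so
\[
W(\varepsilon)\leq\frac{L}{1-\delta}\big(\varepsilon+(C_b\varepsilon)^{\kappa_b}\big).
\]
Hence $\liminf_{\varepsilon\to0}\log W(\varepsilon)/\log\varepsilon\geq\kappa_b$.
Letting $b\uparrow\beta$ and using Step~2 completes the proof.
\qed

\end{document}
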